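\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{A short proof of the dichotomy for Chebyshev's bias\\ under the Cayley embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/k$ be a Galois extension of number fields whose group is the symmetric group on a finite group $G$, and let $K=L^G$. Hayani's dichotomy compares the normalized prime ideal counting functions of $L/K$ attached to two elements of $G$ of the same order: either they coincide, or one eventually exceeds the other. We give a one-page proof by counting primes of $L$, with the Chebotarev density theorem as the only analytic input. The exact coincidence concerns the primes lying over primes of $k$ unramified in $L$. If the remaining primes are also counted, as in the original statement, the dichotomy holds with equality from the largest of their norms onwards. A counterexample shows that the original statement is false without such a restriction.
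\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background on extreme biases}

Chebyshev observed in 1853 that primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$. Rubinstein and Sarnak \cite{RS} measured this tendency under hypotheses on the zeros of $L$-functions, and Ng \cite{Ng} carried their analysis over to number fields.

Let $L/K$ be a Galois extension of number fields with group $G$. For each prime $\fp$ of $K$, choose a prime $\fP$ of $L$ above it, with inertia group $I_{\fP/\fp}$ and a Frobenius element $\varphi_\fP\in G$. For a conjugacy class $C$ of $G$ we put, with the convention of \cite{Hay} at ramified primes,
\begin{equation}\label{eq:pi}
\pi(x;C)=\sum_{N\fp\le x}\frac{|C\cap\varphi_\fP I_{\fP/\fp}|}{|I_{\fP/\fp}|}\,.
\end{equation}
The Chebotarev density theorem (see \cite{LO}) states that
\begin{equation}\label{eq:cheb}
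\pi(x;C)\sim\frac{|C|}{|G|}\,\frac{x}{\log x}\qquad(x\to\infty).
\end{equation}
The race between the classes $C_a$ and $C_b$ of two elements $a,b\in G$ is therefore described by
\[
\Delta(x)=\frac{|G|}{|C_a|}\pi(x;C_a)-\frac{|G|}{|C_b|}\pi(x;C_b).
\]

\begin{defi}
The race has an \emph{extreme bias} if, after possibly exchanging $a$ and $b$, we have $\Delta(x)>0$ for all large $x$.
\end{defi}

Fiorilli and Jouve \cite{FJ} found unconditional extreme biases. They showed that one occurs when $L/\Q$ is Galois and $a,b$ are conjugate in $\Gal(L/\Q)$ but have different numbers of square roots in $G$. Hayani \cite{Hay} then considered the following setting, which we keep throughout.
\begin{quote}
The finite group $G$ is embedded by left translation in its group of permutations $G^+=\mathfrak S(G)$. The extension of number fields $L/k$ is Galois with group $G^+$, and $K=L^G$. The elements $a,b\in G$ have the same order $n$.
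\end{quote}
His main theorem \cite[Theorem 1.2]{Hay} asserts that either $\Delta(x)=0$ for all $x\ge2$, or the race has an extreme bias. The argument passes from $\pi$ to the functions $\theta$ and $\psi$ by partial summation and M\"obius inversion over prime powers. It then uses the invariance of Artin $L$-functions under induction, and three lemmas on roots in finite groups to show that certain induced class functions vanish. The sequel \cite{Hay2} develops the same method further.

\subsection{Statement of the results}

Call a prime of $K$ or $L$ \emph{good} if the prime of $k$ below it is unramified in $L$, and \emph{bad} otherwise. Define $\pi^*$ and $\Delta^*$ like $\pi$ and $\Delta$, using good primes only. Let $x_0$ be the largest norm of a bad prime of $K$, with $x_0=2$ if there is none.

\begin{thm}\label{main}
In the above setting, exactly one of the following holds.
\begin{enumerate}
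\item We have $\Delta^*(x)=0$ for all $x\ge2$, and $\Delta$ is constant on $[x_0,\infty)$.
\item After possibly exchanging $a$ and $b$, both $\Delta^*(x)$ and $\Delta(x)$ tend to $+\infty$.
\end{enumerate}
In particular, either $\Delta(x)=0$ for all $x\ge x_0$, or the race has an extreme bias.
\end{thm}

The whole proof is in \S\ref{sec:proof}. We show that, once primes are counted by their norm in $L$, all the counting functions are linear combinations of finitely many functions with distinct orders of growth. Such a combination is either zero or tends to $\pm\infty$. No $L$-functions, induced class functions, prime powers or root counts are needed.

Computing the coefficients of the combination recovers Hayani's criterion and asymptotic formula \cite[Theorem 2.7 and Proposition 2.2]{Hay}. Write $r_\ell(g)=\#\{y\in G: y^\ell=g\}$, and let $\mu$ be the M\"obius function.

\begin{thm}\label{crit}
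Case \textup{(1)} of Theorem~\ref{main} holds if and only if $r_\ell(a)=r_\ell(b)$ for all square-free $\ell$. Otherwise, if $d$ is the least square-free integer with $r_d(a)\ne r_d(b)$, then
\[
\Delta(x)\sim\mu(d)\bigl(r_d(a)-r_d(b)\bigr)\frac{x^{1/d}}{\log x}\,.
\]
\end{thm}

Theorem~\ref{main} falls short of the statement in \cite{Hay} in one respect: when bad primes are included, equality is claimed for $x\ge x_0$ rather than for $x\ge2$. The stronger claim is false.

\begin{thm}\label{counter}
Let $G=\Z/72\Z\times\Z/108\Z$, $a=(12,0)$ and $b=(0,18)$. There is a Galois extension of number fields $L/k$ with group $\mathfrak S(G)$ for which $\Delta(x)<0$ when $13^2\le x<19^3$, and $\Delta(x)=0$ for all other $x\ge2$.
\end{thm}

Theorem~\ref{crit} is proved in \S\ref{sec:roots}, where we also locate the step of \cite{Hay} that fails at ramified primes. Theorem~\ref{counter} is proved in the appendix. Neither is used in the proof of Theorem~\ref{main}.

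Several ideas below come from earlier work. The use of conjugacy in a larger Galois group to obtain cancellation is due to Fiorilli and Jouve, and the role of property $(\star)$ below was identified by Hayani. Counting primes of $L$ with a given Frobenius element $g$, and comparing with the fixed field of $\langle g\rangle$, is the device by which Deuring \cite{Deu} and MacCluer \cite{Mac} reduce Chebotarev's theorem to the cyclic case. Triangular inversion over cyclic subgroups is familiar from proofs of Frobenius's density theorem and Artin's induction theorem. Our contribution to the proof is to combine these in the exact identity of Lemma~\ref{lem:F}.

\section{Cayley embedding: exact ties \emph{vs} extreme bias}\label{sec:proof}

Left translation by an element of order $m$ is a product of $|G|/m$ disjoint $m$-cycles. Hence
\begin{equation}\tag{$\star$}
\text{elements of $G$ of the same order are conjugate in $G^+$.}
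\end{equation}
The proofs of Theorems~\ref{main} and~\ref{crit} use no other property of $G^+$.

\subsection{Counting primes in the top field}

A good prime $\fP$ of $L$ has a Frobenius element $\sigma_\fP\in G^+$ over $k$ and a Frobenius element $\varphi_\fP\in G$ over $K$. Recall that $\sigma_{\tau\fP}=\tau\sigma_\fP\tau^{-1}$ for $\tau\in G^+$. Recall also that $\varphi_\fP=\sigma_\fP^f$, where $f$, the residue degree of $\fP\cap K$ over $k$, is the index of $\langle\sigma_\fP\rangle\cap G$ in $\langle\sigma_\fP\rangle$. For $g\in G$ put
\[
E_g(X)=\#\{\fP\text{ good}: N\fP\le X,\ \varphi_\fP=g\}.
\]

\begin{lem}\label{lem:E}
If $g\in G$ has order $m$, then
\[
E_g(X)=\frac{|G|}{m|C_g|}\,\pi^*(X^{1/m};C_g)\sim\frac{X^{1/m}}{\log X}\,.
\]
\end{lem}

\begin{proof}
Above a good prime $\fp$ of $K$ with Frobenius class $C_g$ lie $|G|/m$ primes of $L$, each of norm $(N\fp)^m$. As $G$ permutes them transitively, their Frobenius elements are evenly distributed over $C_g$. This gives the equality, and \eqref{eq:cheb} gives the asymptotic.
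\end{proof}

For $y,g\in G^+$, write $y\succeq g$ if $g=y^\ell$ for some positive divisor $\ell$ of $\ord(y)$. In that case $\ord(y)=\ell\ord(g)$, so either $y=g$ or $y$ has larger order than $g$.

\begin{lem}\label{lem:F}
For $g\in G$, the function $\sum_{y\in G,\ y\succeq g}E_y$ depends only on the order of $g$.
\end{lem}

\begin{proof}
Let $\fP$ be good and let $f$ be as above. The powers of $\sigma_\fP$ lying in $G$ are the $\sigma_\fP^{fj}=\varphi_\fP^j$, and $fj$ divides $\ord(\sigma_\fP)$ exactly when $j$ divides $\ord(\varphi_\fP)$. So $\varphi_\fP\succeq g$ if and only if $\sigma_\fP\succeq g$, and
\[
\sum_{y\in G,\ y\succeq g}E_y(X)=\#\{\fP\text{ good}: N\fP\le X,\ \sigma_\fP\succeq g\}.
\]
For $\tau\in G^+$, the norm-preserving bijection $\fP\mapsto\tau\fP$ shows that the right side is unchanged when $g$ is replaced by $\tau g\tau^{-1}$. Now apply $(\star)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

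For $g\in G$ of order $m$, denote the function of Lemma~\ref{lem:F} by $F_m$. Thus
\[
F_m=E_g+(\text{a sum of functions $E_y$ with }\ord(y)>m).
\]
By Lemma~\ref{lem:E}, this gives $F_m(X)\sim X^{1/m}/\log X$. By descending induction on $\ord(g)$, it also shows that every $E_g$ is an integer linear combination of the finitely many functions $F_m$. Using Lemma~\ref{lem:E} again, we obtain integers $c_m$ such that
\begin{equation}\label{eq:span}
\Delta^*(x)=n\bigl(E_a(x^n)-E_b(x^n)\bigr)=n\sum_m c_mF_m(x^n)\qquad(x\ge2).
\end{equation}
If every $c_m$ vanishes, then $\Delta^*$ is identically zero. Otherwise the least $m$ with $c_m\ne0$ dominates, and
\begin{equation}\label{eq:dom}
\Delta^*(x)\sim c_m\frac{x^{n/m}}{\log x}\longrightarrow\pm\infty .
\end{equation}
Since $\Delta-\Delta^*$ is constant on $[x_0,\infty)$, these are cases (1) and (2). The race has an extreme bias in case (2), and also in case (1) unless the constant is zero. \qed

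\section{Root counts and ramified primes}\label{sec:roots}

\subsection{Proof of Theorem~\ref{crit}}

As in \cite{Hay2}, let $\kappa_\ell(a)$ be the number of $y\in G$ of order $n\ell$ with $y^\ell=a$. The relation $\succeq$ is transitive. If $z\succeq a$ has order $nj$, then the elements $y$ with $z\succeq y\succeq a$ are the $z^{j/\ell}$ with $\ell\mid j$, and $z^{j/\ell}$ has order $n\ell$. Summing over $y,z\in G$, we get
\[
\sum_\ell\mu(\ell)\kappa_\ell(a)F_{n\ell}
=\sum_{y\succeq a}\mu\Bigl(\frac{\ord(y)}n\Bigr)\sum_{z\succeq y}E_z
=\sum_{z\succeq a}E_z\sum_{\ell\mid\ord(z)/n}\mu(\ell)=E_a,
\]
where the first sum is over those $\ell$ for which $G$ has an element of order $n\ell$. So in \eqref{eq:span} we may take $c_{n\ell}=\mu(\ell)(\kappa_\ell(a)-\kappa_\ell(b))$, and $c_m=0$ if $n\nmid m$.

Next, for square-free $\ell$ we have
\begin{equation}\label{eq:rk}
r_\ell(a)=\sum_{\substack{j\mid\ell\\ \gcd(\ell/j,\,n)=1}}\kappa_j(a).
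\end{equation}
Indeed, if $y^\ell=a$ and $j=\gcd(\ell,\ord(y))$, then $\ord(y)=nj$ and $\gcd(\ell/j,n)=1$. For each $j$ in the sum, $\ell/j$ is prime to $nj$ because $\ell$ is square-free. Hence $y\mapsto y^{\ell/j}$ permutes the elements of order $nj$, and among them it maps the $\ell$-th roots of $a$ onto the $j$-th roots of $a$. This proves \eqref{eq:rk}.

The same formula holds for $b$, and the sum always contains the term $j=\ell$. By induction, the differences $r_\ell(a)-r_\ell(b)$ and $\kappa_\ell(a)-\kappa_\ell(b)$ either both vanish for all square-free $\ell$, or are first nonzero at the same square-free $d$, where they are equal. In the first case every $c_m$ vanishes. In the second, apply \eqref{eq:dom} with $m=nd$. \qed

\subsection{Remarks on the ramified primes}

\begin{rk}
The equality for all $x\ge2$ is deduced in \cite[proof of Proposition 2.2]{Hay} from the identity
\[
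\theta(x;t)=\sum_{\ell\ge1}\mu(\ell)\,\psi\bigl(x^{1/\ell};\,g\mapsto t(g^\ell)\bigr)
\]
for a class function $t$. This identifies the average of $t((\varphi_\fP s)^\ell)$ over $s\in I_{\fP/\fp}$ with that of $t(\varphi_\fP^\ell s)$. At a ramified prime the two can differ: for the nontrivial character of a quadratic extension and $\ell=2$, they are $1$ and $0$. The discrepancy does not affect the asymptotic formula, but it does affect exact equality.
\end{rk}

\begin{rk}
If an automorphism $\alpha$ of $G$ sends $a$ to $b$, then $\Delta(x)=0$ does hold for all $x\ge2$. Indeed, as an element of $\mathfrak S(G)$, $\alpha$ satisfies $\alpha g\alpha^{-1}=\alpha(g)$ for $g\in G$. It therefore preserves $K$, and $\fp\mapsto\alpha\fp$ matches the terms of \eqref{eq:pi} for $C_a$ with those for $C_b$; also $|C_a|=|C_b|$. In the quaternion group of order $8$, and in abelian groups with homocyclic Sylow subgroups, any two elements of the same order are related by an automorphism. So the equalities in \cite[Corollaries 1.3(1) and 1.6]{Hay} are correct as stated.
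\end{rk}

\section*{Appendix: proof of Theorem~\ref{counter}}

Write $G=\langle u\rangle\times\langle v\rangle$ multiplicatively, with $u,v$ of orders $72$ and $108$. Then $a=u^{12}$ and $b=v^{18}$ have order $6$. For square-free $\ell$, the integers $\gcd(\ell,72)$ and $\gcd(\ell,108)$ divide $6$, so $a$ and $b$ are both $\ell$-th powers. As $G$ is abelian, $r_\ell(a)=r_\ell(1)=r_\ell(b)$. By Theorem~\ref{crit} we have $\Delta^*=0$, so only the bad primes matter.

The subgroups $D_{13}=\langle u^3\rangle$ and $D_{19}=\langle v^2\rangle$ have orders $24$ and $54$, and contain $a$ and $b$ respectively. For $q\in\{13,19\}$, say that a prime of $k$ has \emph{type $q$} if its norm is $q$, its decomposition groups in $G^+$ are conjugate to $D_q$, and its ramification index in $L$ is $q-1$. Its residue degree in $L$ is then $2$ if $q=13$ and $3$ if $q=19$. Define the positive integers
\begin{align*}
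A&=\#\{\tau D_{13}\in G^+/D_{13}: a\in\tau D_{13}\tau^{-1}\subset G\},\\
B&=\#\{\tau D_{19}\in G^+/D_{19}: b\in\tau D_{19}\tau^{-1}\subset G\}.
\end{align*}

\subsection*{The contribution of each type}

A prime $\fp$ of $K$ with ramification index $e$ and residue degree $f$ in $L$ has $|G|/(ef)$ primes above it. So \eqref{eq:pi} becomes
\begin{equation}\label{eq:weights}
|G|\,\pi(x;\{g\})=\sum_{\substack{\fP:\ N\fp\le x\\ g\in\varphi_\fP I_{\fP/\fp}}}f(\fP/\fp),\qquad\text{where }\fp=\fP\cap K.
\end{equation}
Let $\fq$ have type $q$, let $\fP\mid\fq$ have decomposition and inertia groups $D$ and $I$ in $G^+$, and let $g\in\{a,b\}$. The corresponding groups over $K$ are $D\cap G$ and $I\cap G$. If $g\notin D$, then $\fP$ does not occur in \eqref{eq:weights}.

Suppose that $g\in D$. The subgroups of the cyclic group $D$ that contain $g$ are $\langle g\rangle\subset I\subset D$, of orders $6,12,24$ or $6,18,54$. Since $g\in I\cap G$, it lies in the Frobenius coset if and only if $f(\fP/\fp)=1$. This means that $D\cap G\subset I$, or equivalently that $D\not\subset G$. Thus $\fP$ occurs in \eqref{eq:weights} exactly when $g\in D$, $D\not\subset G$ and $N\fP\le x$, and then it has weight $1$.

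By $(\star)$, the number of $\fP\mid\fq$ with $g\in D$ is the same for $g=a$ and $g=b$. From it we must subtract the number of $\fP\mid\fq$ with $g\in D\subset G$.
\begin{itemize}
\item For $q=13$, this number is $A$ if $g=a$. It is $0$ if $g=b$, because an element of order $6$ in $D$ is a fourth power in $D$, while $b$ is not a fourth power in $G$.
\item For $q=19$, this number is $B$ if $g=b$. It is $0$ if $g=a$, because an element of order $6$ in $D$ is a ninth power in $D$, while $a$ is not a ninth power in $G$.
\end{itemize}
Hence a prime of type $13$ contributes $-A$ to $\Delta(x)$ for $x\ge13^2$, and a prime of type $19$ contributes $B$ for $x\ge19^3$. Below these thresholds they contribute nothing.

Put $h=|G|$, $s_{13}=h!\,B$ and $s_{19}=h!\,A$. It now suffices to construct $L/k$ whose ramified primes consist of $s_{13}$ primes of type $13$ and $s_{19}$ primes of type $19$. For then $\Delta=-h!\,AB$ on $[13^2,19^3)$, and $\Delta=0$ elsewhere.

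\subsection*{Construction of the extension}

We use the following standard fact twice. Suppose that for finitely many primes $q$ we are given a product $R_q$ of finite extensions of $\Q_q$, of total degree $M$ independent of $q$. Then there is a number field $R$ of degree $M$ with $R\otimes\Q_q\simeq R_q$ for these $q$. To see this, add one more prime at which $R_q$ is a field, and write $R_q=\Q_q[T]/(P_q)$ with $P_q$ monic and separable. By weak approximation, choose a monic $P\in\Q[T]$ of degree $M$ close to every $P_q$. By Krasner's lemma, $R=\Q[T]/(P)$ has the required completions, and the added prime forces it to be a field.

For $q\in\{13,19\}$, the group $\Q_q^\times\simeq\Z\times\Z/(q-1)\Z\times\Z_q$ has a surjection onto $D_q$ under which the units map onto the subgroup of order $q-1$. Local class field theory \cite[Chapter V]{Neu} therefore gives a cyclic extension $W_q/\Q_q$ of degree $|D_q|$ and ramification index $q-1$.

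Choose a number field $R$ of degree $h$ with $R\otimes\Q_q\simeq W_q^{h/|D_q|}$ for $q=13,19$, in which $2,3,5$ are unramified with residue degrees $(h)$, $(h-1,1)$ and $(2,1,\dots,1)$ respectively. Let $L_0$ be its Galois closure. Frobenius elements at $2,3,5$ act on the $h$ embeddings of $R$ as an $h$-cycle, an $(h-1)$-cycle and a transposition. Any three such permutations generate the symmetric group, since the group they generate is doubly transitive and contains a transposition. Labelling the embeddings by $G$, we identify $\Gal(L_0/\Q)$ with $G^+$.

At $q=13,19$ the completion of $L_0$ is $W_q$. A decomposition group at $q$ is cyclic of order $|D_q|$, with all orbits of that length, so it is conjugate to $D_q$. For every other prime $q$ ramified in $L_0$, let $W_q$ be the completion of $L_0$ at a prime above $q$, and put $s_q=0$. All the degrees $[W_q:\Q_q]$ divide $h!$. We may thus choose a number field $k$ of degree $M=s_{13}+s_{19}$ in which $2,3,5$ split completely, and such that
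\[
k\otimes\Q_q\simeq\Q_q^{\,s_q}\times W_q^{(M-s_q)/[W_q:\Q_q]}\qquad\text{for every $q$ ramified in $L_0$.}
\]

Put $L=L_0k$. Restriction embeds $\Gal(L/k)$ in $G^+$. At a prime of $k$ with completion $\Q_q$, it identifies the decomposition and inertia groups with those of $L_0/\Q$ at a prime above $q$. Taking $q=2,3,5$ shows that $\Gal(L/k)=G^+$. Taking $q=13,19$ gives $s_q$ primes of type $q$. Any other prime of $k$ either lies above a prime unramified in $L_0$, or has completion $W_q$ and splits completely in $L$. So $L/k$ has no other ramified primes, as required. \qed

\begin{thebibliography}{9}

\bibitem{Deu}
M.~Deuring, \emph{\"Uber den Tschebotareffschen Dichtigkeitssatz}, Math. Ann. \textbf{110} (1935), 414--415.

\bibitem{FJ}
D.~Fiorilli and F.~Jouve, \emph{Unconditional Chebyshev biases in number fields}, J. \'Ec. polytech. Math. \textbf{9} (2022), 671--679.

\bibitem{Hay}
M.~Hayani, \emph{On the influence of the Galois group structure on the Chebyshev bias in number fields}, arXiv:2404.06804. Statements and numbering refer to the version of April 2024.

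\bibitem{Hay2}
M.~Hayani, \emph{On the role of higher roots in prime ideal races}, arXiv:2607.23150 (2026).

\bibitem{LO}
J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields (Durham, 1975), Academic Press, London, 1977, 409--464.

\bibitem{Mac}
C.~R. MacCluer, \emph{A reduction of the \v{C}ebotarev density theorem to the cyclic case}, Acta Arith. \textbf{15} (1968), 45--47.

\bibitem{Neu}
J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss. 322, Springer, Berlin, 1999.

\bibitem{Ng}
N.~Ng, \emph{Limiting distributions and zeros of Artin $L$-functions}, Ph.D. thesis, University of British Columbia, 2000.

\bibitem{RS}
M.~Rubinstein and P.~Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\end{thebibliography}

\end{document}
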